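\documentclass[preprint,aps,amsmath,amssymb,nofootinbib,tightenlines]{revtex4}
\usepackage{slashed}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cN}{{\cal N}}
\newcommand{\order}{{\cal O}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\bn}{{\bar n}}
\newcommand{\sdt}{\!\cdot\!}
\newcommand{\ns}{\slashed{n}}
\newcommand{\bns}{\slashed{\bar n}}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\title{The Chiral Anomaly in SCET to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chiral anomaly equation of Soft Collinear Effective Theory (SCET) has been checked at one loop through NNLO in the power counting parameter $\la$, for two gluons in special kinematics. We prove it to all orders in $\la$ and $\al_s$, for any number of spacelike collinear and ultrasoft gluons with arbitrary polarizations. In particular, the one-loop diagrams for the divergence of the current cancel beyond $\la^8$. We then determine which modes carry the anomaly. For a current with collinear momentum, collinear quark loops give the whole one-loop anomaly through NNLO, but fail to do so at every higher order. The difference is supplied by ultrasoft quark loops, which have a nonlocal anomaly of their own. We obtain it at N$^3$LO for any number of gluons, and to all orders in $\la$ for two gluons.
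\end{abstract}

\maketitle

\section{Introduction}

An effective field theory has to reproduce the anomalies \cite{ABJ} of the theory it comes from, and it is not always evident how it does so. When heavy fermions are removed, for instance, their share of an anomaly returns as a Wess-Zumino term \cite{DF}. Soft Collinear Effective Theory (SCET) \cite{SCET} poses a different problem. Each light quark is split into a collinear and an ultrasoft (usoft) field, and the axial current becomes an infinite series in a small parameter $\la$. One would like to know whether the anomaly equation holds term by term, and which of the two fields is responsible for it.

Waalewijn \cite{W} expanded the QCD anomaly equation, which starts at order $\la^4$ (LO), and verified it at one loop through $\la^6$ (NNLO). He used two $\perp$-polarized gluons without transverse momentum, with further restrictions on the momenta beyond LO. Only collinear quark loops contributed. He also noted that the gluonic side of the equation ends at $\la^8$ while the current does not, so that an all-order equation requires infinitely many cancellations. This was left open, and we know of no later work that goes further.

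In this paper we prove the anomaly equation to all orders in $\la$ and $\al_s$, for any number of gluons. We also show that the pattern seen in \cite{W} does not persist: collinear loops alone violate the equation from N$^3$LO on, and the cancellations beyond $\la^8$ take place between collinear and usoft quark loops.

We rely on several known results. The anomaly equation of QCD holds to all loops \cite{AB,Larin,LW}. An unexpanded form of the SCET Lagrangian was given in \cite{BCDF}, together with the argument that it is not renormalized. Our comparison of QCD and SCET diagrams is a case of the expansion by regions \cite{BS}. That method was proved for Euclidean large-momentum limits in \cite{Smirnov}, formulated geometrically in \cite{PS}, and recently derived for positive polynomials from the Mellin transform \cite{Poldaru}. Regions for wide-angle scattering are classified in \cite{regions}. We also use a Mellin transform, and include a proof because we need three specific facts: the regions are exactly the SCET diagrams, they need no extra regulator, and the remainder is uniform in the dimension. Finally, the usoft anomaly that we find is a relative of the anomaly of light-ray operators \cite{MT}, and we compute it with the heat kernel method familiar from the ordinary anomaly \cite{heat}. \\

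We consider $\textrm{SCET}_\textrm{I}$ with one massless flavor and one collinear direction $n^\mu$, where $n^2=\bn^2=0$ and $n\sdt\bn=2$. Collinear momenta and the collinear gluon field $A_n$ scale as $(\bn\sdt p,p_\perp,n\sdt p)\sim(1,\la,\la^2)$. All components of usoft momenta and of $A_{us}$ scale as $\la^2$. The quark fields scale as $\xi_n\sim\la$ and $q_{us}\sim\la^3$. The full covariant derivative is
\begin{equation}
iD^\mu=\cP^\mu+gA_n^\mu+i\partial^\mu+gA_{us}^\mu ,
\end{equation}
where $\cP$ gives the label momentum and $i\partial$ the residual momentum. Collinear fields have nonzero labels.

We work in $d=4-2\ve$ dimensions with the $\ga_5$ of \cite{HV}. The vectors $n$ and $\bn$, the external momenta and polarizations, and the index of the current are four-dimensional. The remaining components of a loop momentum are written $\hat l$, and $\hat{\slashed l}$ commutes with $\ga_5$. As in \cite{W}, the labels LO, NLO, etc.\ refer to powers of $\la$. \\

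In section \ref{sec:all} we state and prove the all-order anomaly equation. In section \ref{sec:modes} we separate the one-loop anomaly into its collinear and usoft parts and compute them. The results are collected in section \ref{sec:concl}. The appendix contains the expansion of the loop integrals.

\section{The SCET anomaly at all orders}
\label{sec:all}

\subsection{Matching onto SCET}
\label{sec:match}

In terms of bare fields and the bare coupling, let
\begin{equation}
\cJ=\partial_\mu(\bar\Psi\ga^\mu\ga_5\Psi),\qquad
\cF=-\frac{g^2}{16\pi^2}\,\epsilon_{\al\bt\mu\nu}\tr[F^{\al\bt}F^{\mu\nu}] .
\end{equation}
We write $\vev{O}$ for the one-particle irreducible (1PI) function of an operator $O$ with any number of gluons, in a covariant gauge.

Our input from QCD is the Adler-Bardeen theorem in the following form (see section 6 of \cite{LW}). There are constants $Z_J=1+\order(g^2)$ and $Z_{FJ}=\order(g^4)$, polynomial in $1/\ve$ at each order in $g$, such that
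\begin{equation}
\cJ_R=Z_J\,\cJ,\qquad \cF_R=\cF+Z_{FJ}\,\cJ
\end{equation}
have finite Green functions once the coupling and fields are renormalized, and
\begin{equation}\label{QCD}
\lim_{\ve\to0}\vev{\cJ_R-\cF_R}=0 .
\end{equation}
There are no contact terms for external gluons, since these would require an axial vector operator of dimension one.

To pass to SCET we follow \cite{BCDF}. In the gauge-fixed bare Lagrangian and in both operators, each field is written as the sum of a collinear and a usoft field, and labels are conserved at every vertex. Integrating out the small components of the collinear quark gives
\begin{equation}\label{Psi}
\Psi=\xi_n+q_{us}-\frac{1}{i\bn\sdt D}\,\frac{\bns}{2}\big(i\slashed D_\perp\xi_n+g\slashed A_n q_{us}\big).
\end{equation}
Expanding in $\la$ then defines $\cL^{(j)}$, $\cJ^{(j)}$ and $\cF^{(j)}$ for all $j$. The series for $\cJ$ is infinite because of $1/(i\bn\sdt D)$. On the other hand $\cF\propto\epsilon_{\al\bt\mu\nu}\tr[D^\al D^\bt D^\mu D^\nu]$ contains one $n\sdt D$ (order $\la^2$), one $\bn\sdt D$ (orders $1$ and $\la^2$) and two $D_\perp$ (orders $\la$ and $\la^2$). Hence
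\begin{equation}
\cF=\cF^{(4)}+\cF^{(5)}+\dots+\cF^{(8)} .
\end{equation}

We refer to the external gluons and the operator insertion together as legs. Their momenta are
\begin{equation}
p_i^\mu=\bn\sdt\tilde p_i\,\frac{n^\mu}{2}+\la\,\tilde p_{i\perp}^\mu+\la^2 r_i^\mu,\qquad \sum_i\tilde p_i=\sum_i r_i=0 .
\end{equation}
A leg is usoft if $\tilde p_i=0$ and collinear otherwise. We assume that some legs are collinear, since otherwise there is nothing to expand. The polarization vectors are arbitrary, and scale like the corresponding fields.

For a set $S$ of legs, let $\tilde p_S$ and $r_S$ be the sums over $S$. We say that $S$ \emph{splits} if it contains some but not all of the collinear legs. For every nonempty proper subset $S$ we require
\begin{equation}\label{kin}
\begin{aligned}
&\bn\sdt\tilde p_S\neq0,\quad \bn\sdt\tilde p_S\;n\sdt r_S+\tilde p_{S\perp}^2<0 &&\text{if $S$ splits},\\
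&r_S^2<0 &&\text{otherwise}.
\end{aligned}
\end{equation}
All partial sums of momenta are then spacelike, with virtuality of order $\la^2$ or $\la^4$. These conditions define an open set, which contains generic momenta with all $n\sdt r_i=0$.

Let $\vev{O}^{(k)}$ be the sum of the SCET diagrams for $\vev{O}$ of order $\la^k$. When the operator carries collinear momentum,\footnote{When it carries usoft momentum, the order of a diagram need not be the sum of the orders of its vertices. We always define $k$ by the scaling of the diagram.}
\begin{equation}
\vev{O}^{(k)}=\sum_{m\ge0}\frac1{m!}\sum_{\substack{j_0+\dots+j_m=k\\ j_1,\dots,j_m\geq1}}
\Big\langle \textrm{T}\big\{O^{(j_0)}\,i\cL^{(j_1)}\cdots i\cL^{(j_m)}\big\}\Big\rangle ,
\end{equation}
where each Lagrangian insertion is integrated over spacetime.

We can now state the SCET anomaly equation. \emph{For momenta satisfying \eqref{kin}, for every $k$ and at every order in $g$, the following limits exist and are equal:}
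\begin{equation}\label{main}
\lim_{\ve\to0}\vev{\cJ_R}^{(k)}=\lim_{\ve\to0}\vev{\cF_R}^{(k)} .
\end{equation}
Only the renormalization constants of QCD are needed. The next two subsections contain the proof.

\subsection{The SCET diagrams}
\label{sec:diagrams}

Before the small components are integrated out, an SCET diagram is a QCD graph $G$ together with a set $\ga$ of lines that are collinear. The remaining lines are usoft, and the integrand is Taylor expanded in $\la$.

Usoft lines carry no label, so the labels entering each connected component of $\ga$ add up to zero. By \eqref{kin} all collinear legs are then attached to one component. Moreover every line of $\ga$ must carry a nonzero label. The allowed sets $\ga$ are therefore those for which
\begin{itemize}
\item[(i)] $\ga$ connects all collinear legs;
\item[(ii)] each line of $\ga$ either lies on a loop of $\ga$, or separates the collinear legs in $\ga$ when it is cut.
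\end{itemize}
If $G$ has $L$ loops and $\ga$ has $L_\ga$, the diagram has $\ell=L-L_\ga$ usoft loop momenta.

Integrating out the small components amounts to writing each collinear quark propagator as
\begin{equation}\label{prop}
\frac{\slashed l}{l^2}=\Big(1+\frac{\slashed l_\perp\bns}{2\bn\sdt l}\Big)\frac{\ns}{2}\,\frac{\bn\sdt l}{l^2}\Big(1+\frac{\bns\slashed l_\perp}{2\bn\sdt l}\Big)+\frac{\bns}{2\bn\sdt l} .
\end{equation}
The first term contains the $\xi_n$ propagator. Chains of the second term build up the factors $1/(i\bn\sdt D)$ in the SCET vertices, including those with several gluons. The only terms without an SCET counterpart contain a quark loop made entirely of the second term. Such a loop does not depend on its $l_\perp$ and vanishes in dimensional regularization.

The SCET diagrams that belong to a pair $(G,\ga)$ thus add up to the expanded QCD integrand. We perform this sum before integrating, so that the poles in $\bn\sdt l$ cancel, and call its term of order $k$ $I^{(k)}_{G,\ga}$.

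The fields used in \cite{W} differ from ours by redefinitions involving Wilson lines \cite{BPS}. At one loop this makes no difference. The gluon redefinition is a substitution for the external field on both sides of \eqref{main}. It only merges legs and changes polarizations, which preserves \eqref{kin}. The quark redefinition is linear and invertible, so it cancels between the vertices and propagators of the loop.

\subsection{Proof of the anomaly equation}

In the appendix we prove the following for any 1PI graph $G$ with massless propagators and polynomial vertices, at momenta satisfying \eqref{kin}. Each $I^{(k)}_{G,\ga}$ exists in dimensional regularization and has the form
\begin{equation}\label{form}
I^{(k)}_{G,\ga}=\la^{k-2(L+\ell)\ve}\times(\text{meromorphic function of }\ve).
\end{equation}
Furthermore, for every integer $k_0$ and every sufficiently small $\ve_0>0$, the unexpanded integral $I_G$ obeys
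\begin{equation}\label{expansion}
I_G=\sum_{k\le k_0}\sum_\ga I^{(k)}_{G,\ga}+\order(\la^{k_0+1/2})\qquad\text{uniformly for }|\ve|=\ve_0 .
\end{equation}
The sums are finite, and $\ga$ runs over the sets satisfying (i) and (ii).

Individual SCET diagrams have poles in $\ve$ that are absent in QCD. These can multiply terms of order $\ve$, so we cannot simply set $\ve=0$ in \eqref{expansion}. We use a contour integral instead.

Let $O$ be $\cJ_R$, $\cF_R$ or their difference. At a fixed order in $g$, the QCD function $\vev{O}$ is a finite sum of graphs with coefficients that are polynomials in $1/\ve$. Thus \eqref{expansion} holds for $\vev{O}$ as well. Choose $\ve_0$ so small that the only pole with $|\ve|\le\ve_0$ in any of the terms is at $\ve=0$. For any integer $m$ we then have
\begin{equation}\label{cauchy}
\oint_{|\ve|=\ve_0}\frac{d\ve}{2\pi i}\,\ve^{m-1}\vev{O}=\sum_{k\le k_0}\la^kQ_{k,m}(\ln\la)+\order(\la^{k_0+1/2}).
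\end{equation}
Here $\la^kQ_{k,m}$ is the coefficient of $\ve^{-m}$ in $\vev{O}^{(k)}$, and $Q_{k,m}$ is a polynomial by \eqref{form}.

If the left-hand side vanishes for all small $\la$, then every $Q_{k,m}$ vanishes. Otherwise the lowest $k$ with $Q_{k,m}\neq0$ would dominate the right-hand side as $\la\to0$.

Since all partial sums of our momenta are spacelike, they can be Wick rotated to non-exceptional Euclidean momenta, and the QCD statements of section \ref{sec:match} apply. For $O=\cJ_R$ or $\cF_R$ the left-hand side of \eqref{cauchy} vanishes for $m\ge1$, so both limits in \eqref{main} exist. For $O=\cJ_R-\cF_R$ it also vanishes for $m=0$, by \eqref{QCD}, so the limits are equal. As $k_0$ is arbitrary, this proves \eqref{main}. \\

At the lowest order in $g$, the left-hand side of \eqref{main} consists of one-loop diagrams and the right-hand side is the tree-level vertex of $\cF^{(k)}$. The one-loop diagrams therefore add up to zero for every $k>8$, as anticipated in \cite{W}.

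\section{The SCET anomaly at N$^3$LO and beyond}
\label{sec:modes}

\subsection{Collinear and usoft loops}
\label{sec:split}

From now on we work at one loop. We write
\begin{equation}
\vev{\cJ}^{(k)}=\vev{\cJ}^{(k)}_c+\vev{\cJ}^{(k)}_{us},
\end{equation}
according to whether the loop momentum is collinear or usoft. We first show that the two terms are separately finite.

By \eqref{form} they are proportional to $\la^{k-2\ve}$ and $\la^{k-4\ve}$. For small real $\ve\neq0$ all these powers are distinct, so \eqref{expansion} determines each term from the QCD loop. We may therefore expand any $d$-dimensional representation of that loop.

The regulated equations of motion give $\cJ=2\bar\Psi\ga_5\hat{\slashed D}\Psi$ \cite{HV}. Let $\Pi^\mu$ be the four-dimensional part of $iD^\mu$, and define
\begin{equation}
H=\slashed\Pi^2=\Pi^2+\tfrac g2\,\sigma^{\mu\nu}F_{\mu\nu} .
\end{equation}
The momentum $\hat l$ is conserved around the loop and $\{\slashed\Pi,\hat{\slashed l}\}=0$. The quark propagator is thus $i(\slashed\Pi+\hat{\slashed l})(H+\hat l^2)^{-1}$. Dropping the term odd in $\hat l$, we find for a plane wave $\theta(x)$
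\begin{equation}\label{second}
\int d^4x\,\theta\,\vev{\cJ}=-2\int_{\hat l}\hat l^2\;\Tr\Big[\theta\ga_5\,\frac1{H+\hat l^2}\Big].
\end{equation}
Here $\Tr$ includes the four-dimensional loop integral, and the integral over $\hat l$ satisfies
\begin{equation}\label{hat}
\int_{\hat l}e^{\tau\hat l^2}=(4\pi\mu^2\tau)^\ve,\qquad
\int_{\hat l}\hat l^2e^{\tau\hat l^2}=\frac{\ve}{\tau}\,(4\pi\mu^2\tau)^\ve .
\end{equation}
Every higher power of $\hat l^2$ also gives a factor $\ve$. The graphs of \eqref{second} have scalar propagators, the vertices of scalar QCD, and $\sigma\sdt F$ vertices.

By (i) and (ii), a usoft loop consists of one collinear arc, to which all collinear legs are attached, and one usoft arc. Suppose the usoft arc has $m$ propagators, and give them Schwinger parameters $\tau x_1,\dots,\tau x_m$ with $\sum x_a=1$. After expansion in $\la$, the collinear denominators depend on the loop momentum only through $n\sdt l$, and they do so linearly.

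Because $n^2=0$, the Gaussian integral over $l$ evaluates these denominators, and finitely many of their derivatives, at the center of the Gaussian. The center is a convex combination of the points where one usoft line has zero momentum. At those points the collinear denominators are negative by \eqref{kin}, so they never vanish. Each diagram is therefore a finite sum of terms
\begin{equation}\label{tau}
\ve\int_0^\infty d\tau\,\tau^{\ve-1}\chi(\tau),\qquad
\chi(\tau)=\tau^{m-3-\nu}\int d^mx\,\de\big(1-\textstyle\sum_a x_a\big)\,C(x)\,e^{-\tau M^2(x)},
\end{equation}
with coefficients regular at $\ve=0$. Here $\nu\geq0$ is an integer, $C$ is smooth, and $M^2=\sum_{a<b}u_{ab}x_ax_b$ with $u_{ab}>0$ by \eqref{kin}.

For $m=1$ the integral is scaleless. For $m>1$, $M^2$ vanishes only at the corners of the simplex, and does so linearly. Hence $\chi=\order(\tau^{-2})$ at large $\tau$. At small $\tau$ it has a Laurent expansion. It follows that \eqref{tau} has a limit as $\ve\to0$, equal to the coefficient of $\tau^0$ in $\chi$.

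Thus $\vev{\cJ}^{(k)}_{us}$ is finite. By \eqref{main} so is $\vev{\cJ}^{(k)}_c$, and at $\ve=0$
\begin{equation}\label{modes}
\vev{\cJ}^{(k)}_c=\vev{\cF^{(k)}}-\vev{\cJ}^{(k)}_{us} .
\end{equation}

\subsection{N$^3$LO with any number of gluons}

Let the current carry collinear momentum. Write $H=H_{us}+V$, where $V$ contains all terms with a collinear gluon, and let $\Delta$ be the propagator $(H+\hat l^2)^{-1}$ restricted to nonzero labels. The sum of the usoft loops is
\begin{equation}\label{K}
\int d^4x\,\theta\,\vev{\cJ}_{us}=-2\int_{\hat l}\hat l^2\;\Tr\Big[K\,\frac1{H_{us}+\hat l^2}\Big],\qquad
K=(1-V\Delta)\,\theta\ga_5\,(1-\Delta V).
\end{equation}
The kernel $K$ is the collinear arc, and is taken between states of zero label.

We now count powers. The measure gives $\la^8$ and $\hat l^2$ gives $\la^4$. Each usoft propagator is of order $\la^{-4}$ and each vertex between two of them is of order $\la^4$, so the usoft arc gives $\la^{-4}$. Thus \eqref{K} is of order $\la^8K$.

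To estimate $K$, introduce
\begin{equation}
P_n=\frac{\ns\bns}{4},\qquad P_\bn=\frac{\bns\ns}{4},\qquad B=\la^{-1/2}P_n+\la^{1/2}P_\bn .
\end{equation}
Any momentum or polarization $v$ in the collinear arc satisfies $\slashed v=\la B\slashed v'B^{-1}$ with $v'=\order(1)$. If $v$ is usoft, only $n\sdt v$ survives in $v'$ as $\la\to0$. Every gluon vertex therefore has the form $\la^2B\,\order(1)B^{-1}$.

The arc has as many gluon vertices as propagators, and each propagator is of order $\la^{-2}$. Since $B$ commutes with $\ga_5$,
\begin{equation}
K=B\,\order(1)B^{-1}=K_0+\order(1),\qquad K_0=P_nK_{\rm LO}P_\bn=\order(\la^{-1}).
\end{equation}
Here $K_{\rm LO}$ is $K$ with $\hat l$ set to zero and only the components $n\sdt\partial$ and $n\sdt A_{us}$ of the residual derivative and usoft field retained. We conclude that, for any number of gluons,
\begin{equation}\label{vanish}
\vev{\cJ}^{(k)}_{us}=0\qquad\text{for }k\le6 .
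\end{equation}

For $k=7$ we replace $K$ by $K_0$, write $(H_{us}+\hat l^2)^{-1}=-\int_0^\infty d\tau\,e^{\tau(H_{us}+\hat l^2)}$ and use \eqref{hat}. By section \ref{sec:split}, the limit $\ve\to0$ is twice the coefficient of $\tau^0$ in $\Tr[K_0e^{\tau H_{us}}]$. The heat kernel coefficients $a_j$ of the usoft field are defined by \cite{heat}
\begin{equation}
\langle x|e^{\tau H_{us}}|y\rangle=\frac{i}{16\pi^2\tau^2}\,e^{(x-y)^2/4\tau}\sum_{j\ge0}\tau^ja_j(x,y).
\end{equation}
The only residual derivative in $K_0$ is $n\sdt\partial$. It therefore probes only separations $x-y\propto n$, for which the exponential equals one. We obtain
\begin{equation}\label{N3LO}
\int d^4x\,\theta\,\vev{\cJ}^{(7)}_{us}=\frac{i}{8\pi^2}\int d^4x\;\tr\big[K_0\,a_2(x,y)\big]_{y=x},
\end{equation}
where $K_0$ acts on $x$.

For comparison, the same steps applied to \eqref{second} give the usual result $\cF=\frac{i}{8\pi^2}\tr[\ga_5a_2(x,x)]$, with $a_2$ evaluated for the full gluon field. The usoft anomaly involves the same coefficient, with its two points separated along a light ray.

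\subsection{Two gluons at all orders}

For two gluons we can sum the whole series in $\la$. The trace with $\ga_5$ in \eqref{second} requires two $\sigma\sdt F$ vertices, so only a scalar triangle remains. Using \eqref{hat}, we find for arbitrary polarizations $\vev{\cJ}=R\,\vev{\cF}$, with
\begin{equation}\label{R}
R=2\Ga(1+\ve)(4\pi\mu^2)^\ve\int d^3x\,\de\big(1-\textstyle\sum_a x_a\big)\big(u\,x_1x_2+a\,x_1x_3+b\,x_2x_3\big)^{-\ve}.
\end{equation}
The squared momenta of the three legs are $-u$, $-a$ and $-b$. We write $R=R_c+R_{us}$ for the two types of loop.

If all three legs are collinear, the usoft arc has a single propagator. It is then scaleless, and $R_c\to1$.

Suppose instead that one leg is usoft, so that $u\sim\la^4$ and $a,b\sim\la^2$. Substitute $(x_1,x_2,x_3)=(x,\bar x,y)/(1+y)$ with $\bar x=1-x$. Then
\begin{equation}
R=2\Ga(1+\ve)(4\pi\mu^2)^\ve\int_0^1dx\int_0^\infty dy\,(1+y)^{-3+2\ve}\,(x\bar xu+yX)^{-\ve},\qquad X=xa+\bar xb .
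\end{equation}
In the collinear loops $y\sim1$ and we expand the last factor in $u$. In the usoft loops $y\sim\la^2$ and we expand $(1+y)^{-3+2\ve}$. The $y$ integrals are
\begin{align}
\int_0^\infty dy\,y^{-\ve-m}(1+y)^{-3+2\ve}&=\frac{\Ga(1-\ve-m)\Ga(2-\ve+m)}{\Ga(3-2\ve)},\\
\int_0^\infty dy\,y^m(x\bar xu+yX)^{-\ve}&=(x\bar xu)^{-\ve}\,w^{m+1}\,\frac{m!\,\Ga(\ve-m-1)}{\Ga(\ve)},\qquad w=\frac{x\bar xu}{X}.
\end{align}
Including the binomial coefficients, and writing $c_\ve=2\Ga(1+\ve)\Ga(1-\ve)/\Ga(3-2\ve)$, we get
\begin{align}
R_c&=c_\ve\int_0^1dx\,\Big(\frac{4\pi\mu^2}{X}\Big)^\ve\sum_{m\ge0}\frac{\Ga(2-\ve+m)}{m!}\,w^m,\\
R_{us}&=-c_\ve\int_0^1dx\,\Big(\frac{4\pi\mu^2}{x\bar xu}\Big)^\ve\sum_{m\ge0}\frac{\Ga(3-2\ve+m)}{\Ga(2-\ve+m)}\,w^{m+1}.
\end{align}
At $\ve=0$ the sums are $\sum(m+1)w^m$ and $\sum(m+2)w^{m+1}$, so
\begin{equation}\label{result}
R_c=\int_0^1\frac{dx}{(1-w)^2},\qquad R_{us}=1-\int_0^1\frac{dx}{(1-w)^2}.
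\end{equation}
The individual orders follow by expanding \eqref{result} and $\vev{\cF}$ in $\la$. We computed the two parts independently, so $R_c+R_{us}=1$ is a direct check of \eqref{main} to all orders in $\la$.

The terms with $m\ge1$ in $R_c$ arise when the factor $\ve$ of \eqref{hat} meets an infrared pole at $y\to0$. In $R_{us}$ it meets the matching ultraviolet pole at $y\to\infty$. Such pairs of poles are familiar in SCET \cite{zerobin}. Here they shift a finite amount of anomaly from one mode to the other.

The leading term is
\begin{equation}\label{leading}
R_{us}=-2u\int_0^1\frac{dx\;x\bar x}{xa+\bar xb}+\order(\la^4)
=-u\,\frac{a^2-b^2-2ab\ln(a/b)}{(a-b)^3}+\order(\la^4).
\end{equation}
It is not polynomial in the small momentum components, so no local counterterm can remove it. \\

We end with three special cases, denoting the gluon momenta by $p$ and $q$. If $q$ is usoft, $\vev{\cF}$ starts at $\la^5$ and the usoft loops start at $\la^7$. Thus \eqref{vanish} cannot be improved. We may let $a$ or $b$ go to zero in \eqref{result}, since $w$ and its expansion coefficients in $\la$ stay bounded. For $p^2=0$ this gives
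\begin{equation}\label{onshell}
R_{us}=-\frac{q^2}{2p\sdt q}.
\end{equation}
Take $\perp$ polarizations, $\bn\sdt q=0$, and no residual $\bn\sdt p$ or $p_\perp$. Then $\vev{\cF}$ is purely of order $\la^5$, while
\begin{equation}
R_{us}=-\frac{q_\perp^2}{\bn\sdt p\;n\sdt q}\sum_{m\ge0}\Big(-\frac{2p_\perp\sdt q_\perp}{\bn\sdt p\;n\sdt q}\Big)^m .
\end{equation}
The $m$th term is of order $\la^{m+2}$. Hence $\vev{\cJ}^{(k)}_{us}\neq0$ for every $k\ge7$. By continuity each of these terms is also nonzero for small spacelike $p^2$.

The second case is the kinematics of the NLO calculation in \cite{W}. There $q$ is usoft, $p_\perp=q_\perp=0$, $n\sdt(p+q)=0$, and the polarizations are in the $\perp$ plane. Now $(p+q)^2=0$ and $R_c=p^2/(p^2-q^2)=\bn\sdt p/\bn\sdt(p+q)$. With colors $A,B$, polarization indices $\rho,\nu$ and $\epsilon^\perp_{\rho\nu}=\frac12\epsilon_{\al\bt\rho\nu}\bn^\al n^\bt$, we find to all orders
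\begin{equation}
\vev{\cJ}_c=\frac{g^2}{8\pi^2}\,\bn\sdt p\;n\sdt q\;\de^{AB}\epsilon^\perp_{\rho\nu},\qquad
\vev{\cJ}_{us}=\frac{g^2}{8\pi^2}\,\bn\sdt q\;n\sdt q\;\de^{AB}\epsilon^\perp_{\rho\nu}.
\end{equation}
If $\bn\sdt p$ is a pure label, the first expression is $\vev{\cF^{(5)}}$, in agreement with \cite{W}. The second is $\vev{\cF^{(7)}}$, which here comes entirely from usoft quarks.

Finally, let both gluons be collinear and let the current carry usoft momentum. Then $\vev{\cF}\sim\la^4$, and by \eqref{leading} usoft loops contribute already at NNLO. Their contribution is proportional to $u=-(p+q)^2$. This vanishes in the NNLO kinematics of \cite{W}, which explains why they were not seen there.

\section{Conclusions}
\label{sec:concl}

We proved that the SCET anomaly equation
\begin{equation}
\vev{\cJ_R}^{(k)}=\vev{\cF_R}^{(k)}
\end{equation}
holds at every order in $\la$ and $\al_s$, for any number of gluons with arbitrary polarizations and momenta in the open set \eqref{kin}. At one loop this establishes the cancellations beyond $\la^8$.

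The equation does not hold for collinear quark loops by themselves. At one loop, for a current with collinear momentum,
\begin{equation}
\vev{\cJ}^{(k)}_c=
\begin{cases}
\vev{\cF^{(k)}} & k=4,5,6,\\
\vev{\cF^{(k)}}-\vev{\cJ}^{(k)}_{us} & k=7,8,\\
-\vev{\cJ}^{(k)}_{us} & k\ge9,
\end{cases}
\end{equation}
and the usoft term is nonzero for every $k\ge7$. It is given by \eqref{N3LO} for $k=7$ and any number of gluons, and by \eqref{result} for two gluons and all $k$. This division refers to dimensional regularization with the $\ga_5$ of \cite{HV}. Another regulator may divide the same total differently.

Our all-loop proof concerns off-shell gluons, and uses the gauge fixing that SCET inherits from a covariant gauge of QCD. We have not treated on-shell limits beyond one loop, several collinear directions, or $\textrm{SCET}_\textrm{II}$. Additional regions can occur in those cases, and it would be interesting to know whether they also carry part of the anomaly.

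\appendix

\section{Expansion of the loop integrals}

Here we prove \eqref{form} and \eqref{expansion}. Both are trivial at tree level, so let $G$ have $L\ge1$ loops and $E$ lines.

\subsection{Schwinger parameters}

We give each line a Schwinger parameter $\al_e/\la^2$ and an auxiliary regulator $\de_e$. Apart from an overall factor, which is $\la^{\text{integer}-2L\ve}$ at $\de_e=0$, $I_G$ is a finite sum of integrals
\begin{equation}\label{alpha}
\int_0^\infty\prod_e d\al_e\,\al_e^{\de_e}\;\cN(\al)\,U^{-d/2-N}\exp\Big(-\frac{\Phi_c+t\,\Phi_{us}}{U}\Big),\qquad t=\la^2 .
\end{equation}
Here $N$ is an integer, and $\cN$ is a homogeneous polynomial whose coefficients are polynomial in $\la$ and $\ve$. The polynomial $U$ is the sum of $\prod_{e\notin T}\al_e$ over spanning trees $T$. The $\Phi$'s are the corresponding sums over spanning two-forests, weighted as follows. Let $S$ be the set of legs on one of the two trees, with total momentum $p_S$. If $S$ splits, the forest enters $\Phi_c$ with coefficient $-p_S^2/\la^2$. Otherwise it enters $\Phi_{us}$ with coefficient $-r_S^2$.

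By \eqref{kin} these coefficients are polynomials in $\la$ that are positive near $\la=0$, unless one tree has no legs and the coefficient vanishes. We first expand in $t$ with the coefficients of $\cN$ and $\Phi_c$ held fixed, and expand those in $\la$ at the end.

As usual, all integrals are defined by analytic continuation of their Hepp sectors \cite{Hepp}. An integral is scaleless, and vanishes, if its integrand is a sum of terms homogeneous in some nonempty subset of the $\al_e$ \cite{Smirnov}.

The SCET diagrams for $(G,\ga)$ are obtained from \eqref{alpha} by the substitution
\begin{equation}\label{scale}
\al_e\to\al_e/t\qquad(e\notin\ga),
\end{equation}
followed by expansion of the integrand. To see this, route the external labels and $L_\ga$ collinear loop momenta through $\ga$, and take the other loop momenta usoft. If $l_e$ is the momentum of line $e$, the exponent in momentum space is
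\begin{equation}
\sum_{e\in\ga}\al_el_e^2/\la^2+\sum_{e\notin\ga}\al_el_e^2/\la^4 .
\end{equation}
This is a polynomial in $\la$. At $\la=0$, collinear and usoft loop momenta mix only through products of a collinear $\bn\sdt l$ with a usoft $n\sdt l$. The mixing is thus block triangular, and the determinant of the quadratic form is a power of $U_\ga U_{G/\ga}\neq0$, where $G/\ga$ is $G$ with $\ga$ contracted. Expansion in $\la$ therefore commutes with the Gaussian integration.

After \eqref{scale} we have $t^\ell U=U_\ga U_{G/\ga}+\order(t)$. The only denominators in the expanded integrand are consequently powers of $U_\ga$ and $U_{G/\ga}$.

If all collinear legs meet at one vertex, then $\Phi_c=0$. In that case \eqref{alpha} equals the term with $\ga=\emptyset$, and all other terms are scaleless. We exclude this case from now on.

\subsection{Expansion of a sector}

Consider the sector $\al_1\le\dots\le\al_E$, and set $\bt_s=\al_s/\al_{s+1}\in[0,1]$ for $s<E$. Let $\ga_s=\{1,\dots,s\}$, and let $L_s$ be its number of loops. Define $i$ as the smallest $s$ for which $\ga_s$ connects the collinear legs, and $j\ge i$ as the smallest $s$ for which it connects all legs.

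A forest omits at least $L_s$ lines of $\ga_s$. It omits at least $L_s+1$ if it separates two legs that $\ga_s$ connects. Let $T_0$ be the tree obtained by adding the lines in increasing order and skipping those that close a loop. It omits exactly $L_s$ lines of every $\ga_s$. In the sector variables its monomial $U_0$ therefore divides all terms of $U$. Likewise $\al_iU_0$ divides all terms of $\Phi_c$, and $\al_jU_0$ divides all terms of $\Phi_{us}$.

The forest $T_0\setminus\{i\}$ separates the collinear legs, so the monomial $\al_iU_0$ occurs in $\Phi_c$. If $j>i$, the forest $T_0\setminus\{j\}$ separates some legs but not the collinear ones, so $\al_jU_0$ occurs in $\Phi_{us}$. The sector integral is thus
\begin{equation}\label{sector}
\int_0^1\prod_{s<E}\frac{d\bt_s}{\bt_s}\,\bt_s^{\om_s}\int_0^\infty\frac{d\al_E}{\al_E}\,\al_E^{\om_E}\;\phi(\bt)\,e^{-\al_if(\bt)-t\al_jh(\bt)} .
\end{equation}
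The functions $\phi$, $f$ and $h$ are analytic on the closed unit cube. There $f>0$, and $h>0$ if $j>i$. The exponents are
\begin{equation}
\om_s=\text{integer}+L_s\,\ve+\sum_{e\le s}\de_e ,
\end{equation}
and the integer equals $s$ when $L_s=0$.

If $j=i$, the $\al_E$ integral produces $(f+th)^{-\om_E}$. This is analytic at $t=0$, and its Taylor series is the contribution of the sector to $\ga=G$.

If $j>i$, we integrate over $\al_E$ and use the Mellin-Barnes formula. Then \eqref{sector} becomes
\begin{equation}\label{MB}
\int\frac{dz}{2\pi i}\,t^z\,\Ga(-z)\Ga(\om_E+z)\int_0^1\prod_{s<E}\frac{d\bt_s}{\bt_s}\,\bt_s^{\kappa_s}\;\phi\,h^zf^{-\om_E-z},
\end{equation}
with
\begin{equation}
\kappa_s=\begin{cases}\om_s & s<i,\\ \om_s-\om_E-z & i\le s<j,\\ \om_s-\om_E & s\ge j.\end{cases}
\end{equation}
All integrals converge when $\om_s>\om_E>0$ for $s<E$ and $-\om_E<\mathrm{Re}\,z<0$. This can be arranged by choosing the $\de_e$. We continue from there by integrating by parts in the $\bt_s$. Because $f$ and $h$ are positive, the $\bt$ integral grows at most polynomially in $\mathrm{Im}\,z$, while the Gamma functions decay exponentially. We may therefore move the contour to $\mathrm{Re}\,z=Z$ with $Z$ large, leaving a remainder of order $t^Z$.

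For generic $\de_e$ the poles that we cross are simple. Those at $z=0,1,\dots$ give the Taylor expansion of the integrand in $t$, which is the contribution to $\ga=G$. The others lie at
\begin{equation}\label{poles}
z=\om_m-\om_E+\nu,\qquad i\le m<j,\quad\nu=0,1,\dots
\end{equation}
Such a pole contributes the integrand of \eqref{MB}, with the $\bt_m$ integral replaced by the $\nu$th Taylor coefficient in $\bt_m$ of $\phi\,h^zf^{-\om_E-z}$.

We compare this with the expansion for $\ga=\ga_m$. In \eqref{sector} the substitution \eqref{scale} means $\bt_m\to t\bt_m$ and $\al_E\to\al_E/t$, after which $\bt_m$ runs from $0$ to $\infty$. The $\nu$th term in $t$ is proportional to $t^z$, with $z$ as in \eqref{poles}. It contains the $\nu$th Taylor coefficient of $\phi\,e^{-\al_if-\al_jh}$ in $\bt_m$ at fixed $\al_i$ and $\al_j$. Now use $\al_i$ and $\al_j$ as integration variables in place of $\bt_m$ and $\al_E$. The other $\bt_s$ acquire the exponents $\kappa_s$, and
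\begin{equation}
\int_0^\infty\frac{d\al_i}{\al_i}\frac{d\al_j}{\al_j}\,\al_i^{\om_E+z}\al_j^{-z}\,e^{-\al_if-\al_jh}=\Ga(\om_E+z)\Ga(-z)\,f^{-\om_E-z}h^z .
\end{equation}
This is precisely the contribution of the pole.

\subsection{Sum over sectors}

Choosing a sector and an $m$ with $i\le m<j$ is the same as choosing a set $\ga$ that connects the collinear legs but not all legs, together with an ordering of the lines in $\ga$ and an ordering of the other lines. Summing over sectors therefore gives the complete expanded integrals for these sets and for $\ga=G$.

This list differs from that of section \ref{sec:diagrams} only by scaleless terms. If a line $e$ violates (ii), it appears neither in $U_\ga$ nor in the leading terms of $\Phi_c$ and $\Phi_{us}$. The expanded integrand is then $\al_e^{\de_e}$ times a polynomial in $\al_e$. If $\ga\ne G$ connects all legs, $\Phi_{us}$ drops out of the leading exponent, which is then independent of the overall scale of the usoft parameters.

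It remains to set $\de_e=0$, for small $\ve\neq0$ and $\ga$ satisfying (i) and (ii). A singularity could only come from an exponent $\kappa_s$, or an argument of a Gamma function, that does not depend on $\ve$. There are four possibilities.
\begin{enumerate}
\item $L_s=0$ in $\om_s$ or $\om_s+\nu$. Then $\om_s=s>0$ and there is no singularity.
\item $L_s=L$ with $s<E$. Cutting line $E$ would then disconnect $G$, but $G$ is 1PI.
\item $L_s=L_m$ with $i\le s<m$. Line $m$ would then violate (ii) in $\ga_m$.
\item $L_s=L_m$ with $m<s<j$. The lines $m+1,\dots,s$ then form no loop in $G/\ga_m$. The limit $\bt_s\to0$ at fixed $\al_i$ and $\al_j$ sends only their parameters to zero. Neither $U_\ga$ nor $U_{G/\ga}$ vanishes in this limit, so the $\bt_s$ integral converges.
\end{enumerate}
Every SCET term is therefore regular at $\de_e=0$ and meromorphic in $\ve$. Its power of $t$ is $z=\text{integer}-\ell\ve$, which together with the overall factor gives \eqref{form}.

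For the remainder we take $Z-\frac12$ to be an integer. For small $\ve$ and $\de_e$, the $z$-dependent exponents then stay away from the integers on the contour, and the other exponents are covered by cases 1 and 2. The remainder is thus $\order(t^Z)$ at $\de_e=0$. This bound is uniform for $|\ve|=\ve_0$ and for coefficients of $\cN$ and $\Phi_c$ near their values at $\la=0$.

Finally, since $f>0$, every term depends smoothly on these coefficients, and we can Taylor expand them in $\la$ with a uniform remainder. For large enough $Z$ the terms beyond order $k_0$ are $\order(\la^{k_0+1-4L\ve_0})$. Taking $\ve_0<1/(8L)$ gives \eqref{expansion}.

\end{document}
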